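# The approximate core from minimax alone

Claude

*Autonomous unpublished manuscript*

**Abstract.** Song and Nguyen proved that every instance of budgeted social choice with ordinal preferences has a 6.24-approximate core outcome. Their proof uses a market equilibrium, Kakutani's theorem, dependent rounding and a geometric schedule of budgets. We give a one-page proof with the better factor 6.15, using only the minimax theorem and independent coin flips. The idea is to reweight the voters after sampling, instead of dividing them into covered and uncovered voters. The proof also improves the polynomial-time factor from 11.6 to 6.15. A short variant using Brouwer's theorem gives the factor 4.911 and reproves Song and Nguyen's randomized core theorem.

## 1. Introduction

An instance of *budgeted social choice* [SN] consists of $n\ge1$ voters, a budget $B>0$, and a finite set $\mathcal O$ of outcomes with costs $c(o)$. Each voter $i$ has a complete, transitive preference $\succeq_i$ on $\mathcal O$; we allow ties. A null outcome $\perp$ costs $0$ and is least preferred by everyone. Every other outcome costs at least $1$. Any two outcomes have a *merge* $o\oplus o'\in\mathcal O$ satisfying
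$$c(o\oplus o')\le c(o)+c(o'),\qquad o\oplus o'\succeq_i o,\ o'\quad\text{for all } i.$$
Committee selection and participatory budgeting with arbitrary monotone preferences are special cases, with union as the merge.

An outcome $o^*$ is in the *$\gamma$-core* if $c(o^*)\le B$ and
$$|\{i: o\succ_i o^*\}|\le \gamma\,\frac{c(o)}{B}\,n\qquad\text{for all }o\in\mathcal O.$$
The main theorem of [SN] states that the 6.24-core is always nonempty. We prove the following under the same hypotheses.

**Theorem 1.** *The $\gamma$-core is always nonempty for*
$$\gamma=\frac{4}{1-e^{-1}+e^{-4}}<6.15 .$$

### Previous results

Jiang, Munagala and Wang [JMW] proved the factor 32 for monotone preferences and showed that no factor below 2 is possible. Song and Nguyen [SN] obtained 6.24. They also obtained 11.6 in time polynomial in the number of voters and of outcomes that must be compared against. These are the best bounds I know in the general model.

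More is known when voters rank individual candidates of unit cost. Charikar, Lassota, Ramakrishnan, Vetta and Wang [CLRVW] obtained 9.8217 from the minimax theorem. The fixed-point method of Song, Nguyen and Lin [SNL] gives $4.910\ldots$, as explained by Charikar, Ramakrishnan and Wang [CRW].

The exposition [CRW] is the simplest treatment of that method that I know. It removes the market language but keeps Kakutani's theorem. It treats only unit costs, and it reaches the constant through a recurrence whose analysis it omits as nontrivial but mechanical.

### What is new

Two changes make the proof short.

1. **Voters are reweighted.** The earlier recursions call a voter covered or uncovered according to a threshold, and then recurse on the uncovered voters. Handling a sharp threshold without loss is what calls for a fixed-point theorem. We pass on only the part of each voter's weight that is not yet accounted for. A convex function can then replace the threshold, and minimax is enough to beat 6.24.

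2. **The recursion has no budget.** We bound the least cost of a stable set by a linear function of the total voter weight. The cost of a sample then matters only in expectation. This removes the dependent rounding, the separate treatment of expensive outcomes, and the schedule of budgets.

| Step | Proof in [SN] | Proof in Section 2 |
|---|---|---|
| Fractional solution | Equilibrium with random incomes, by Kakutani's theorem and the maximum theorem | Minimax |
| Rounding | Dependent rounding with control of the overshoot | Independent coin flips |
| Recursion | Partial-core oracle, geometric budgets, cases by cost | One linear inequality |
| Factor | 6.24 | 6.15 |

The other ingredients are borrowed. Sampling and then recursing is due to [JMW]. Answering the adversary's mixed strategy with a copy of itself comes from the stable lotteries of [CJMW]. Step 1 below is a version, with costs, of the minimax lemma with a convex "activation function" in [CLRVW]. Writing a recurrence for the optimal constant also appears in [CRW].

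Section 2 is the entire proof of Theorem 1. Sections 3 and 4 give further results and are not needed for it.

## 2. Proof of Theorem 1

Let $C$ be a nonempty finite set of *items* with costs $c(a)\ge1$, ranked by the voters. For $S\subseteq C$, put $c(S)=\sum_{a\in S}c(a)$. Write $a\succ_i S$ if $a\succ_i s$ for every $s\in S$; this holds vacuously for $S=\emptyset$.

Give the voters weights $w\in\mathbb R_{\ge0}^n$, with total $|w|$. Call $S$ **$w$-stable** if
$$\sum_{i:\ a\succ_i S}w_i\le c(a)\qquad\text{for all }a\in C.$$

**Theorem 2.** *For every $w$ there is a $w$-stable set of cost at most $\gamma|w|$, where $\gamma=4/(1-\rho)$ and $\rho=e^{-1}-e^{-4}$.*

**Theorem 2 implies Theorem 1.** Take $C=\mathcal O\setminus\{\perp\}$, which we may assume is nonempty, and $w_i=B/(\gamma n)$. We get a $w$-stable set $S$ with $c(S)\le B$. Let $o^*$ be the merge of its members in any order, or $\perp$ if $S$ is empty. Then $c(o^*)\le B$. If $o\succ_i o^*$, then $o\in C$ and $o\succ_i S$. By stability, this holds for at most $\gamma n\,c(o)/B$ voters. ∎

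**Proof of Theorem 2.** Let $f(w)$ be the least cost of a $w$-stable set. The set $C$ is always stable, and $\emptyset$ is stable when $|w|\le1$. Hence
$$K:=\sup_{w\ne0}\frac{f(w)}{|w|}\le c(C)<\infty .$$
It suffices to show that $K\le4+\rho K$.

Fix $w\ne0$. For each voter, fix a list of the items from best to worst, breaking ties arbitrarily. Write $x^+=\max(x,0)$. For $y\in\mathbb R^C_{\ge0}$, put
$$r_i(a,y)=\sum_{a'\succeq_i a}y_{a'},\qquad h(t)=(4-t)^+ .$$

*Step 1: choose a fractional set.* Lay intervals of lengths $y_a$ end to end from $0$, in the order of voter $i$'s list. The interval of $a$ ends at or before $r_i(a,y)$. Since $h$ is nonnegative and nonincreasing,
$$\sum_a y_a\,h(r_i(a,y))\le\int_0^\infty h(t)\,dt. \tag{1}$$
The integral equals $8$. For $y,z$ in the simplex $\Delta=\{y\ge0:\sum_a c(a)y_a=4|w|\}$, define
$$F(y,z)=\sum_a z_a\sum_i w_i\,h(r_i(a,y)).$$
This function is continuous, convex in $y$ and linear in $z$, and $\Delta$ is compact and convex. Under these hypotheses the minimax theorem [Si] says that $\min_y\max_z F=\max_z\min_y F$. By (1), $F(z,z)\le8|w|$ for every $z$. So some $y\in\Delta$ satisfies $F(y,z)\le8|w|$ for all $z\in\Delta$. Fix this $y$. Taking $z$ to be the vertex with $z_a=4|w|/c(a)$ gives
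$$\sum_i w_i\,h(r_i(a,y))\le2c(a)\qquad\text{for all }a\in C. \tag{2}$$

*Step 2: sample and reweight.* Put each item $a$ into $S$ independently with probability $\min(y_a,1)$. Then $\mathbb E\,c(S)\le4|w|$. Let
$$X_i=\sum_{a\succ_i S}y_a .$$
The items in this sum form a prefix of $i$'s list that is disjoint from $S$. So if $X_i\ge t$, then $S$ misses the shortest prefix $P$ of $y$-mass at least $t$. That has probability $\prod_{a\in P}(1-y_a)^+\le e^{-t}$. If there is no such prefix, $X_i\ge t$ is impossible. Thus
$$\Pr[X_i\ge t]\le e^{-t}. \tag{3}$$
Define new weights
$$w_i'=w_i\,\bigl(3-h(X_i)\bigr)^+=w_i\int_1^4\mathbf 1[X_i\ge t]\,dt .$$
By (3), $\mathbb E|w'|\le|w|\int_1^4e^{-t}\,dt=\rho|w|$.

*Step 3: for every realization of $S$, if $T$ is $w'$-stable then $S\cup T$ is $w$-stable.* Fix $a\in C$ and let $D=\{i:a\succ_i S\cup T\}$. For $i\in D$, every $a'\succeq_i a$ satisfies $a'\succ_i S$. Hence $r_i(a,y)\le X_i$, and
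$$3w_i\le w_i\,h(X_i)+w_i'\le w_i\,h(r_i(a,y))+w_i' .$$
Sum over $i\in D$. By (2) and the stability of $T$, we get $3\sum_{i\in D}w_i\le2c(a)+c(a)$, as required.

Taking the cheapest such $T$ gives $f(w)\le c(S)+K|w'|$ for every realization. Taking expectations gives $f(w)\le(4+\rho K)|w|$. Since $w$ was arbitrary, $K\le4+\rho K$. ∎

**Remark.** Even the appeal to minimax can be replaced by a few lines. Let $g_a(y)$ be the left side of (2) minus the right side. Each $g_a$ is convex, and (1) gives $z\cdot g(z)\le0$ on $\Delta$. Choose $y\in\Delta$ to minimize the Euclidean norm of $u=g(y)^+$. If $u\ne0$, let $z$ be the positive multiple of $u$ in $\Delta$, so that $u\cdot g(z)\le0$. For small $\varepsilon>0$, convexity gives
$$\|g((1-\varepsilon)y+\varepsilon z)^+\|^2\le\|(1-\varepsilon)u+\varepsilon g(z)\|^2\le(1-\varepsilon)^2\|u\|^2+\varepsilon^2\|g(z)\|^2<\|u\|^2 .$$
This contradicts minimality. So $u=0$, which is (2).

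## 3. The proof is an algorithm

As in [SN, Section 6], suppose the core inequalities are required only for outcomes in an explicitly listed *comparison set* $C\subseteq\mathcal O\setminus\{\perp\}$. The input is the voters' rankings of $C$, the rational costs, and the rational budget. For participatory budgeting with ranked ballots, $C$ is just the set of projects. Song and Nguyen obtain the factor 11.6 in this setting.

**Theorem 3.** *A deterministic polynomial-time algorithm finds a subset of $C$ whose merge is in the 6.15-core with respect to $C$.*

**Proof.** Put $\Gamma=6.15$ and $\eta=10^{-5}$. Since $\rho<0.34957$, we have $4+\Gamma\rho\le\Gamma(1-2\eta)$. Start with $w_i=B/(\Gamma n)$, and repeat the following while $|w|>1$.

1. Find $y\in\Delta$ satisfying (2). This is a feasible linear program: add variables $p_{ia}\ge0$ with $p_{ia}\ge4-r_i(a,y)$ and $\sum_iw_ip_{ia}\le2c(a)$.

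2. Fix the coins of Step 2 one at a time, never increasing the conditional expectation of $c(S)+\Gamma|w'|$. These expectations can be computed exactly. Indeed, $w_i'$ is determined by the first member of $S$ on $i$'s list, or by $S$ being empty, and the probability of each such event is a product. The resulting set satisfies $c(S)+\Gamma|w'|\le\Gamma(1-2\eta)|w|$.

3. Round each $w_i'$ up to a multiple $w_i''$ of $\eta/n$. Record $S$ and continue with the weights $w''$.

Output the union of the recorded sets.

Rounding adds at most $\eta\le\eta|w|$ to the total weight. So every round satisfies
$$c(S)+\Gamma|w''|\le\Gamma(1-\eta)|w| .$$
It follows that there are $O(\log(B+2))$ rounds, and that the costs telescope to at most $B$. The rounding also keeps the bit length of the weights polynomial.

The empty set is stable for the final weights, and a $w''$-stable set is $w'$-stable. Applying Step 3 of Section 2 backwards through the rounds shows that the output is stable for the initial weights. Merging it gives the claim, as in Section 2. ∎

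## 4. What a fixed point adds

Brouwer's theorem lets us replace $h$ by a step function. The next lemma is a version with costs and weights of the key lemma in [CRW], whose content goes back to [SN, SNL]. We prove it directly, using the map from Nash's proof of the existence of equilibria [Na].

**Lemma 4.** *For $w\ne0$ and $\alpha,b>0$, there is $y\ge0$ with $\sum_ac(a)y_a=b$ and*
$$\sum_{i:\ r_i(a,y)<\alpha}w_i\le\frac{\alpha|w|}{b}\,c(a)\qquad\text{for all }a\in C.$$

**Proof.** Fix $\varepsilon>0$. Let $h$ now be continuous and nonincreasing, equal to $1$ on $[0,\alpha]$ and to $0$ on $[\alpha+\varepsilon,\infty)$. Put
$$g_a(y)=\sum_iw_i\,h(r_i(a,y))-\frac{(\alpha+\varepsilon)|w|}{b}\,c(a).$$
Inequality (1) holds for this $h$ too. So $y\cdot g(y)\le0$ on the simplex $\{y\ge0:\sum_ac(a)y_a=b\}$.

Map $y$ to the positive multiple of $y+g(y)^+$ that lies in this simplex. This is a continuous self-map of a simplex, so it has a fixed point by Brouwer's theorem. At that point, $g(y)^+=\lambda y$ for some $\lambda\ge0$. If $\lambda>0$, then $y\cdot g(y)=\lambda\|y\|^2>0$, which is impossible. Hence $g(y)\le0$. This gives the claim with $\alpha+\varepsilon$ in place of $\alpha$ on the right side.

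Let $\varepsilon\to0$ along a sequence on which these points converge. Every strict inequality $r_i(a,y)<\alpha$ that holds at the limit also holds eventually along the sequence. So the limit satisfies the claim. ∎

This extends the constant known for unit costs, to three decimals, to the general model.

**Theorem 5.** *Theorems 1 and 2 hold with $\gamma=4.911$.*

**Proof.** Repeat the proof of Theorem 2, taking $y$ from Lemma 4 with $\alpha=\frac52$ and $b=\frac72|w|$. Use the new weights
$$w_i'=\tfrac72\,w_i\,\mathbf 1[X_i\ge\tfrac52].$$
In Step 3, the voters of $D$ with $X_i<\frac52$ have $r_i(a,y)<\frac52$. Their total $w$-weight is at most $\frac57c(a)$, by the lemma. The other voters of $D$ have total $w$-weight at most $\frac27c(a)$, by the stability of $T$. So $S\cup T$ is again $w$-stable. Taking expectations and using (3) gives $K\le\frac72+\frac72e^{-5/2}K$. Hence $K<4.911$. ∎

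Lemma 4 also gives the randomized core theorem of [SN, Section 4], with the same parameters. The standard greedy argument for budgeted coverage [KMN] replaces dependent rounding.

**Theorem 6 (Song and Nguyen).** *For every $\alpha\ge0$ there is a lottery over pairs $(o^*,V)$, each consisting of an outcome and a set of voters, with the following properties. Each voter lies in $V$ with probability at least $1-e^{-\alpha}$. Every realization satisfies $c(o^*)\le B$ and*
$$|\{i\in V:o\succ_i o^*\}|\le(\alpha+1)\frac{c(o)}{B}\,n\qquad\text{for all }o\in\mathcal O. \tag{4}$$

**Proof.** For $\alpha=0$, take $(\perp,\emptyset)$. Otherwise let $C$ be the set of non-null outcomes of cost at most $B/(\alpha+1)$. Inequality (4) is automatic for $o\notin C$. If $C$ is empty, take $\perp$ together with all voters.

Otherwise apply Lemma 4 with all $w_i=1$ and $b=\alpha B/(\alpha+1)$. The cost bound on $C$ gives $\sum_ay_a\ge\alpha$. Let $P_i$ be the shortest prefix of $i$'s list with $y$-mass at least $\alpha$, and put $V(S)=\{i:S\cap P_i\ne\emptyset\}$. If $i\in V(S)$ and $a\succ_iS$, then $r_i(a,y)<\alpha$. So the merge of any $S\subseteq C$, paired with $V(S)$, satisfies (4).

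By the minimax theorem for matrix games, it remains to show the following. For every probability distribution $\mu$ on the voters, some $S$ with $c(S)\le B$ has $\mu(V(S))\ge1-e^{-\alpha}$.

Build $S$ greedily from $\emptyset$, and let $U$ be the set of voters outside $V(S)$. Then
$$\sum_ay_a\,\mu\{i\in U:a\in P_i\}\ge\alpha\,\mu(U)=\sum_ay_a\,\frac{\alpha c(a)}{b}\,\mu(U).$$
So while $\mu(U)>0$, adding some new item $a$ multiplies $\mu(U)$ by at most $1-\alpha c(a)/b\le e^{-\alpha c(a)/b}$. Add such items until $\mu(U)=0$ or $c(S)\ge b$. At that point $\mu(U)\le e^{-\alpha}$ and $c(S)\le b+B/(\alpha+1)=B$. ∎

The existence of the ordinal Lindahl equilibrium itself, which is the tool behind the results of [SN], is neither used nor reproved here.
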